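\documentclass{amsproc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Purely elastic scattering amplitudes in four dimensions through Riemann-Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1965 Aks argued that, in four space-time dimensions, an analytic and crossing symmetric scattering amplitude without particle production must vanish. The argument needs regularity of the amplitude on its cuts. We show that the conclusion fails for amplitudes of tempered growth, even under maximal analyticity and even if every phase shift is real analytic. In fact, such purely elastic amplitudes are dense among all amplitudes obeying the unitarity inequalities. Consequently, in this class, imposing elastic unitarity improves no bound of the S-matrix bootstrap on low-energy coefficients. We also show that amplitudes which are continuous above threshold can be made exactly elastic in any finite number of partial waves, with arbitrarily small inelastic cross section on a given compact range of energies. The proof treats unitarity as an infinite system of nonlinear Riemann-Hilbert problems, one for each spin, coupled by crossing.
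\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The amplitude for the scattering of two relativistic particles is constrained by analyticity, crossing symmetry and unitarity. Unitarity says that each partial wave $S_l(s)$ has modulus at most one, and $1-|S_l(s)|^2$ is the probability of producing further particles. The amplitude is called \emph{purely elastic} if $|S_l(s)|=1$ for all spins $l$ and all energies. In two space-time dimensions there are many purely elastic amplitudes. In four dimensions Aks \cite{aks} argued that the only one is zero, a statement known as ``scattering implies production''. Other arguments were given by Cheung and Toll \cite{ct} and by Dragt \cite{dragt}. Martin and Roy \cite{mr} obtained a lower bound for the inelastic cross section, assuming that the amplitude is bounded on a domain which includes part of its cuts.

These arguments go beyond what is known from the axioms of field theory in two ways. They use a larger domain of analyticity, and they treat the boundary values on the cuts as functions rather than distributions. The observation that narrow resonances of high spin can obstruct the second step goes back to Martin \cite{martin}. (We know this preprint only indirectly.) Correia, Sever and Zhiboedov \cite[\S 1]{csz} note that the status of the theorem is not settled. To rule out such behavior they assume that each partial wave is real analytic in the elastic region.

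The question has come back with the numerical S-matrix bootstrap of Paulos, Penedones, Toledo, van Rees and Vieira \cite{pptvv}. There one maximizes a low-energy coefficient under the convex constraints $|S_l|\le 1$. The equality $|S_l|=1$, which must hold below the four-particle threshold, is not imposed, and its effect on the bounds has been an open question \cite{csz}. Moreover, the numerical optimizers appear to become purely elastic, in apparent conflict with Aks's theorem. The nature of their limit is listed as one of the main open questions in \cite[\S II.C]{snow}. Amplitudes which are exactly elastic below the four-particle threshold were constructed by Atkinson \cite{atk} for small data, and they are studied numerically in \cite{tz,gltz}. All of them have particle production. Gumus, Leflot, Tourkine and Zhiboedov \cite{gltz} found numerically that production can be suppressed in low partial waves, at the price of a large double spectral density.

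We prove that nonzero purely elastic amplitudes exist, and that they approximate every amplitude allowed by the bootstrap constraints. They are crossing symmetric, analytic on the maximal domain and of tempered growth, and each of their phase shifts is real analytic at all energies above threshold. There is no restriction on the size of the coupling. Thus neither maximal analyticity nor regularity of the individual partial waves can replace the regularity of the full amplitude in Aks's theorem.

The idea is to replace the absorption in each partial wave by many narrow resonances. For a single function on the disk this is Carath\'eodory's approximation by inner functions \cite{garnett}, and the M\"obius formula \eqref{mobius} is a classical device for it. As in Deift and Zhou \cite{dz} and Gaiotto, Moore and Neitzke \cite{gmn}, we estimate Cauchy integrals along rays on which an exponential with a large parameter is small. The difficulty lies in crossing. A change in one partial wave changes all the others, and the room available in the $l$-th one decreases exponentially with $l$.

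Section \ref{data} defines the class of amplitudes and states the results. In Section \ref{model} we work out an explicit amplitude which obeys unitarity with a known margin at every spin and energy. Section \ref{onewave} solves the Riemann-Hilbert problem for one partial wave. In Section \ref{cross} we extend the resulting correction to a crossing symmetric function whose effect on the other partial waves fits within the margin. Section \ref{general} solves all the problems simultaneously and proves the theorems.

\section{Scattering Data}\label{data}

We consider identical scalar particles of mass one in four space-time dimensions, without bound states. The domain of maximal analyticity is
\[ \cD=\{(s,t,u)\in\C^3 : s+t+u=4,\quad s,t,u\notin[4,\infty)\}. \]
Let $d=d(s,t,u)$ be the smallest of the distances from $s$, $t$ and $u$ to $[4,\infty)$.

The function $k(s)=\sqrt{s-4}$, with $\im k>0$, maps the cut plane onto the upper half-plane. The upper side of the cut becomes $\R_+=(0,\infty)$. Throughout the paper,
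\[ s=4+k^2,\qquad \varphi=\arg k,\qquad \kk=|k|+|k|^{-1},\qquad \rho=\frac{k}{\sqrt s},\qquad \Sigma=\{k: 0<\varphi<\pi/8\}. \]
For $|\varphi|\le\pi/8$ we have $|\rho|\le1$ and $|s|\le 2\kk^2$. The cosine $z$ of the scattering angle is defined by
\begin{equation}\label{shell}
t=-\tfrac12k^2(1-z),\qquad u=-\tfrac12k^2(1+z).
\end{equation}
For a function $F$ of $k,t,u$ we write
\[ F_l(k)=\frac12\int_{-1}^1F\,P_l(z)\,dz, \]
where $P_l$ is the Legendre polynomial and $t,u$ are given by \eqref{shell}. The derivative $d/dt$ is always taken along \eqref{shell}, at fixed $k$.

An \emph{amplitude} is a holomorphic function $T$ on $\cD$ with the following properties.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item\label{A1} (Crossing and reality) $T$ is invariant under permutations of $s,t,u$, and $T(\bar s,\bar t,\bar u)=\overline{T(s,t,u)}$.
\item\label{A2} (Tempered growth) $|T|\le C(1+|s|+|t|+d^{-1})^N$ for some $C$ and $N$.
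\item\label{A3} (Unitarity) For every $l$, the boundary value on $\R_+$ of $S_l=1+2i\rho T_l$ is a function with $|S_l|\le1$ almost everywhere.
\end{enumerate}
The function $S_l$ is holomorphic for $0<\varphi<\pi/2$. By \ref{A2} it is bounded on $\Sigma$ by a constant times a power of $\kk/\varphi$, so its boundary value exists as a distribution \cite[Theorem 3.1.11]{horm}. By crossing, $S_l=1$ for odd $l$, and from now on spins are even. The amplitudes form a convex set $\mathcal C$, to which we give the topology of locally uniform convergence on $\cD$.

We say that the $l$-th partial wave is \emph{elastic} if $S_l$ continues holomorphically across $\R_+$ and $|S_l|=1$ at every point of $\R_+$. In that case $S_l=e^{2i\delta_l}$ with a phase shift $\delta_l(s)$ which is real and real analytic for all $s>4$. Let $\mathcal C_{\rm el}\subset\mathcal C$ be the set of amplitudes all of whose partial waves are elastic.

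We will use the following form of the maximum principle.

\begin{lemma}\label{maxp}
Let $f$ be holomorphic for $0<\varphi\le\alpha$, with $|f|\le C(\kk/\varphi)^N$. Suppose that $|f|\le A$ on the ray $\varphi=\alpha$, and that the boundary value of $f$ on $\R_+$ is a function bounded by $A$. Then $|f|\le A$ throughout.
\end{lemma}

\begin{proof}
Pass to the strip with coordinate $v=\log k$, and convolve in $\re v$ with a nonnegative test function of integral one. By the proof of \cite[Theorem 3.1.11]{horm}, applied to the translates of $f$, the convolution is continuous on the closed strip and is $O(e^{N|\re v|})$ there. It is bounded by $A$ on both edges, hence everywhere by the Phragm\'en-Lindel\"of theorem. Now let the test function tend to the Dirac mass.
\end{proof}

Applying the lemma to $S_l$ divided by a power of $k+1/k$, we get for every amplitude constants $M_l,N_l$ such that
\begin{equation}\label{growth}
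|S_l|\le M_l\kk^{N_l}\quad\text{on }\Sigma.
\end{equation}

\subsection{Statement of Results}

Let $\psi(s)=(4-s)^{-1/2}$ and
\begin{equation}\label{T0}
T^0=\tfrac16\bigl(\psi(s)\psi(t)+\psi(t)\psi(u)+\psi(u)\psi(s)\bigr).
\end{equation}
We will see in Section \ref{model} that $T^0$ is an amplitude. Our main result is the following.

\begin{theorem}\label{main}
Let $T$ be an amplitude, $\cL$ any set of spins, and $\varepsilon,\gamma\in(0,1)$. There is an amplitude $\widetilde T$ whose partial waves of spin $l\in\cL$ are all elastic, and such that
\[ \bigl|\widetilde T-(1-\varepsilon)T-\varepsilon T^0\bigr|\le\frac{\varepsilon}{6}\,d^{-\gamma}\quad\text{on }\cD. \]
In particular, $\mathcal C_{\rm el}$ is dense in $\mathcal C$.
\end{theorem}

Take $T=0$ and let $\cL$ consist of all spins. At $s=t=u=4/3$ we have $T^0=3/16$ and $d>1$, so $\widetilde T\ne0$. This gives a nonzero purely elastic amplitude. Away from the thresholds $s,t,u=4$ it is $O(d^{-\gamma})$, where $\gamma>0$ can be chosen as small as we like.

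The second result concerns bootstrap bounds. Let $\Lambda$ be a continuous real-linear map from the holomorphic functions on $\cD$ to $\R^m$. For example, $\Lambda(T)$ may be a finite list of Taylor coefficients of $T$ at $s=t=u=4/3$. The convex set $\Lambda(\mathcal C)$ is the region allowed by the bootstrap.

\begin{theorem}\label{bounds}
The set $\Lambda(\mathcal C_{\rm el})$ is dense in $\Lambda(\mathcal C)$ and contains its interior. Hence imposing $|S_l(s)|=1$, for any set of spins and on any range of energies, changes neither the closure nor the interior of the allowed region.
\end{theorem}

Call a function on $\cD$ \emph{continuous above threshold} if it extends continuously, from $\im s>0$, to the points with $s>4$ and $t,u\notin[4,\infty)$. For an amplitude with this property, the inelastic cross section is a constant multiple of $(s-4)^{-1}\sum_l(2l+1)(1-|S_l|^2)$.

\begin{theorem}\label{finite}
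Let $T$ be an amplitude which is continuous above threshold, and fix $\varepsilon,\gamma\in(0,1)$. For $\cL=\{0,2,\dots,L\}$, the amplitudes $\widetilde T$ of Theorem \ref{main} can be chosen continuous above threshold, and such that their inelastic cross sections tend to zero as $L\to\infty$, uniformly on compact subsets of $4<s<\infty$.
\end{theorem}

\begin{remark}
These results do not contradict \cite{aks,dragt,mr}. The amplitudes in Theorem \ref{main} are not asserted to be bounded up to the cuts, and those in Theorem \ref{finite} are not asserted to be elastic for $l>L$. We do not decide whether elastic unitarity in all partial waves, combined with boundedness up to the cuts, improves the bootstrap bounds. Nor do we claim that our amplitudes come from a quantum field theory.
\end{remark}

\section{The Model Amplitude}\label{model}

\subsection{A margin in unitarity}

For real $s>4$ put
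\[ x=\frac{\sqrt s-2}{\sqrt s+2},\qquad z_0=\frac{x+x^{-1}}2=\frac{s+4}{s-4},\qquad \mu_l=\frac{x^l}{(2l+1)s}. \]

\begin{lemma}\label{margin}
The function $T^0$ is an amplitude, and its partial waves satisfy $|S^0_l|\le1-\mu_l/3$ on $\R_+$.
\end{lemma}

\begin{proof}
Properties \ref{A1} and \ref{A2} are clear. Let $k>0$. Then $\psi(s)=i/k$, while $\psi(t)$ and $\psi(u)$ are real for $z\in[-1,1]$. Since
\[ 4-t=\tfrac14(\sqrt s+2)^2(1-2xz+x^2), \]
the generating function of the Legendre polynomials gives, for even $l$,
\[ v:=\rho\im T^0_l=\frac{\rho}{6k}\bigl(\psi(t)+\psi(u)\bigr)_l=\frac23\,\frac{x^l}{(2l+1)\sqrt s\,(\sqrt s+2)}. \]
Thus $\mu_l/3\le v\le 2\mu_l/3\le1/6$.

For the real part, let $b_j=4^{-j}\binom{2j}{j}$. From $4-t=\frac12(s+4)(1-z/z_0)$ we obtain
\[ \psi(t)\psi(u)=\frac2{s+4}\sum_jb_j\Bigl(\frac z{z_0}\Bigr)^{2j},\qquad
\psi(t)+\psi(u)=\Bigl(\frac2{s+4}\Bigr)^{1/2}\sum_j2b_{2j}\Bigl(\frac z{z_0}\Bigr)^{2j}. \]
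The powers of $z$ have nonnegative Legendre coefficients, and $b_{2j}/b_j=\prod_{i=j+1}^{2j}(1-\frac1{2i})\ge\frac12$. Hence
\[ 0\le\re T^0_l\le\Bigl(\frac{2k^2}{s+4}\Bigr)^{1/2}\im T^0_l\le\sqrt2\,\im T^0_l. \]
It follows that $1-|S_l^0|^2=4v-4\rho^2|T_l^0|^2\ge4v(1-3v)\ge2v$, and so $1-|S_l^0|\ge v$.
\end{proof}

\subsection{Perturbations within the margin}

For $s>4$, let $\mathcal E_s$ be the open ellipse in the $z$-plane with foci $\pm1$ and vertices $\pm z_0$. In it we have $\re t,\re u<4$ and $|t|,|u|\le s$.

\begin{lemma}\label{dom}
If $F$ is holomorphic in $\mathcal E_s$ and $|F|+|dF/dt|\le\eta s^{-3}$ there, then $|F_l|\le2\eta\mu_l$ for all $l$.
\end{lemma}

\begin{proof}
The case $l=0$ is immediate. The derivative $F'=dF/dz$ is bounded in $\mathcal E_s$ by $A=\frac12k^2\eta s^{-3}$. By Bernstein's estimate \cite[Theorem 8.1]{tref}, its $j$-th Chebyshev coefficient is at most $2Ax^j$ in modulus. Since $P_j$ is orthogonal to polynomials of lower degree and $|P_j|\le1$ on $[-1,1]$, we get $|(F')_j|\le2Ax^j/(1-x)$ for every $j\ge0$.

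For $l\ge1$, integration by parts gives $(2l+1)F_l=(F')_{l-1}-(F')_{l+1}$. Using $k^2/x=(\sqrt s+2)^2$ and $1-x=4/(\sqrt s+2)$, we find
\[ (2l+1)|F_l|\le\frac{4Ax^{l-1}}{1-x}=\tfrac12\eta s^{-3}(\sqrt s+2)^3x^l\le4\eta s^{-3/2}x^l\le\frac{2\eta x^l}{s}.\qedhere \]
\end{proof}

\section{The Case of One Partial Wave}\label{onewave}

In this section and the next we fix a spin $l$ and an exponent $\gamma\in(0,1)$, and we put $b=2l+6$. Spaces of holomorphic functions always carry the topology of locally uniform convergence.

Given positive constants $c,M,N$, let $\mathcal A$ be the set of holomorphic functions $\sigma$ on $\Sigma$ such that
\[ |\sigma|\le M\kk^N\ \text{ on }\Sigma,\qquad |\sigma|\le1-c\mu_l\ \text{ almost everywhere on }\R_+. \]
These functions are uniformly bounded near each point of $\R_+$. Therefore convergence in $\mathcal A$ implies weak-$*$ convergence of the boundary values in $L^\infty(\R_+)$.

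The Riemann-Hilbert problem is to find a holomorphic correction $g$, small away from $\R_+$, such that $|\sigma+e+g|=1$ on $\R_+$. The extra term $e$ will account for an error made in Section \ref{cross}.

\begin{proposition}\label{rh}
Given $c,M,N$ and $n,\alpha_0>0$, there are $\alpha\in(0,\alpha_0)$ and $c_1\in(0,1)$ with the following property. Let $\mathcal B$ be the set of holomorphic functions $e$ on $|\varphi|<\alpha$ with $|e|\le c_1\kk^{-b}$. For every $\delta>0$ there is a continuous map $(\sigma,e)\mapsto g$, from $\mathcal A\times\mathcal B$ to the holomorphic functions on $0<\varphi<\alpha$, such that
\begin{equation}\label{gbound}
|g|\le\min\bigl(3,\ \delta\kk^{-n}\varphi^{-\gamma}\bigr),
\end{equation}
and such that $U=\sigma+e+g$ continues holomorphically across $\R_+$ with $|U|=1$ on $\R_+$.
\end{proposition}

\begin{proof}
Choose an integer $p\ge\max(4,2N,2n/\gamma)$ so large that $\alpha:=1/(10p)$ is less than $\alpha_0$. We use a large parameter $R\ge1$. The constants below do not depend on $R$, $\sigma$ or $e$.

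\emph{Step 1: smoothing.} The function $\zeta=\xi+iy=\frac12(k^p-k^{-p})$ maps the sector $0<\varphi<\pi/(2p)$ conformally onto $\Omega=\{y>0\}\setminus i[1,\infty)$, and it maps $\R_+$ onto $\R$. We have $1+|\zeta|\asymp\kk^p$. As a function of $\zeta$, therefore, $|\sigma|\le C(1+|\zeta|)^{1/2}$ on $\Omega$. Define
\[ G\sigma(\zeta)=\frac R{\sqrt\pi}\int_\R\sigma(\zeta')\,e^{-R^2(\zeta'-\zeta)^2}d\zeta'. \]
This function is entire in $\zeta$, and $|G\sigma|\le e^{R^2y^2}$.

For real $\zeta$, at least half of the Gaussian mass lies in $|\zeta'-\zeta|\le1$. On this interval $\mu_l$ is at least a constant times $\kk^{-b}$, where $k$ is the point corresponding to $\zeta$. Hence there is $c_1\in(0,1)$, independent of $R$, such that
\begin{equation}\label{strict}
|G\sigma|\le1-2c_1\kk^{-b}\quad\text{on }\R_+.
\end{equation}
This fixes $c_1$. We claim next that
\begin{equation}\label{smooth}
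|G\sigma-\sigma|\le CR^{-1}\kk^{-p/2}\varphi^{-1}\qquad(0<\varphi<\alpha).
\end{equation}
In this sector $\xi=\sinh(p\log|k|)\cos p\varphi$ and $y=\cosh(p\log|k|)\sin p\varphi$. So $y\asymp(1+|\xi|)\varphi$ and $y\le(1+|\xi|)/8$. Deform the path of integration to
\[ \zeta'=\xi+h+i\max(y-|h|/2,\,0),\qquad h\in\R. \]
The triangle swept out and the disk $|\zeta'-\zeta|\le y/2$ both avoid the slit $i[1,\infty)$, because $|\xi|\le2y$ forces $y\le1/6$. On the new path and on this disk we have $|\sigma|\le A:=C(1+|\xi|)^{1/2}$. Using the Cauchy estimate for $|h|\le y/4$ and the bound $2A$ otherwise, we get $|\sigma(\zeta')-\sigma(\zeta)|\le CA|h|/y$ along the path. Also $\re(\zeta'-\zeta)^2\ge\frac34h^2$ there. The Gaussian still has integral one, so
\[ |G\sigma(\zeta)-\sigma(\zeta)|\le\frac{CAR}{y}\int_\R|h|\,e^{-3R^2h^2/4}dh\le\frac{C'A}{Ry}. \]
This proves \eqref{smooth}.

\emph{Step 2: inserting resonances.} Let $\tau=G\sigma+e$ and $\tau^\#(k)=\overline{\tau(\bar k)}$. Both are holomorphic on $|\varphi|<\alpha$, and $|\tau|<1$ on $\R_+$ by \eqref{strict}. Put
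\[ Y=\exp\bigl(iR^2(k^{2p}-k^{-2p})\bigr),\qquad |Y|=e^{-B},\qquad B=R^2\bigl(|k|^{2p}+|k|^{-2p}\bigr)\sin2p\varphi. \]
For $0\le\varphi<\alpha$ we have $R^2y^2\le B$, so $\tau Y^2$ and $\tau^\#Y^2$ are bounded by $2e^{-B}$. For large $R$ this is at most $1$ when $\varphi\ge\alpha/2$. Both functions are also bounded by $1$ on $\R_+$. By Lemma \ref{maxp},
\[ |\tau|,\ |\tau^\#|\le e^{2B}\qquad(0\le\varphi<\alpha). \]
In particular $|\tau^\#Y^6|<1$ in this sector, including on $\R_+$. Hence
\begin{equation}\label{mobius}
U=\frac{\tau+Y^6}{1+\tau^\#Y^6}
\end{equation}
is holomorphic in a neighborhood of $\{k\neq0: 0\le\varphi<\alpha\}$. On $\R_+$ we have $\tau^\#=\bar\tau$ and $|Y|=1$, so $|U|=1$. For $\varphi>0$,
\begin{equation}\label{Utau}
|U-\tau|=\left|\frac{Y^6(1-\tau\tau^\#)}{1+\tau^\#Y^6}\right|\le\frac{2e^{-2B}}{1-e^{-4B}}\le\frac1{2B}\le CR^{-2}\kk^{-2p}\varphi^{-1}.
\end{equation}

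\emph{Step 3: the correction.} Define $g=U-\sigma-e=(U-\tau)+(G\sigma-\sigma)$. By \eqref{smooth} and \eqref{Utau},
\[ |g|\le CR^{-1}\kk^{-p/2}\varphi^{-1}. \]
The boundary value of $g$ is bounded by $3$. So for large $R$, Lemma \ref{maxp} gives $|g|\le3$ on the whole sector. Taking a weighted geometric mean of the two bounds, we get $|g|\le CR^{-\gamma}\kk^{-p\gamma/2}\varphi^{-\gamma}$. Since $p\gamma/2\ge n$, one large value of $R$ gives \eqref{gbound} for all $(\sigma,e)$.

Finally, $G\sigma$ depends continuously on $\sigma$, by weak-$*$ convergence of the boundary values. The denominator in \eqref{mobius} has modulus at least $1-e^{-4B}$. Hence $g$ depends continuously on $(\sigma,e)$.
\end{proof}

\section{Extension to a Crossing Symmetric Function}\label{cross}

We now construct a function $W$ on $\cD$ which adds $g$ to $S_l$, up to errors that we can absorb. The polynomial $P_l(z)$ grows too fast in the crossed channels, so we multiply it by a form factor. The scale of the form factor depends on the energy, in order that it mix the spins only slightly.

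\begin{proposition}\label{ext}
For every $\eta\in(0,1)$ there are $n>0$ and $\alpha_0\in(0,\pi/8)$ with the following property. For all $\alpha\in(0,\alpha_0)$ and $c_1>0$ there is $\delta>0$ such that each holomorphic function $g$ on $0<\varphi<\alpha$ satisfying \eqref{gbound} determines, in a continuous way, holomorphic functions $W$ on $\cD$, $e$ on $|\varphi|<\alpha$, and $r_j$ on $\Sigma$ for $j=0,2,4,\dots$, for which:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{pa} $W$ satisfies \ref{A1}, and $|W|\le\eta d^{-\gamma}$;
\item\label{pb} $2i\rho W_l=g+e+r_l$ on $0<\varphi<\alpha$, and $2i\rho W_j=r_j$ on $\Sigma$ for $j\ne l$;
\item\label{pc} $|e|\le c_1\kk^{-b}$, $|r_j|\le\eta$ on $\Sigma$, and $|r_j|\le\eta\mu_j$ almost everywhere on $\R_+$;
\item\label{pd} there are holomorphic functions $a_j$ on $|\varphi|<\alpha$, with $|a_j|\le\eta$, such that $r_j-a_jg$ is continuous up to $\R_+$. If $g$ is continuous up to $\R_+$, then $W$ is continuous above threshold.
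\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the form factor.} Put
\[ \nu=2l+7,\qquad\alpha_0=\frac\pi{4\nu},\qquad\lambda(k)=\lambda_0\,(k+1/k)^{-\nu},\qquad w(t)=\sqrt{16-t}, \]
where $\lambda_0\in(0,1)$ is to be chosen. For $|\varphi|\le\alpha_0$ we have $|\arg\lambda|\le\pi/4$, $|\lambda|\le1$ and $|\lambda|\asymp\lambda_0\kk^{-\nu}$. Since $\re w\ge0$, it follows that
\begin{equation}\label{denom}
|1+\lambda w|\ge\tfrac13(1+|\lambda w|)\ge\tfrac13|\lambda|(1+|w|).
\end{equation}
Treating $t$ and $u$ as independent variables, define
\[ F(k;t,u)=P_l\Bigl(\frac{t-u}{k^2}\Bigr)\,\Phi,\qquad \Phi=\bigl[(1+\lambda w(t))(1+\lambda w(u))\bigr]^{-(2l+6)}. \]
This function is symmetric in $t,u$. It is holomorphic for $t,u\notin[16,\infty)$, and continuous up to both sides of these cuts.

Suppose that \eqref{shell} holds, with $|t|,|u|\le|s|$ and $\re t,\re u\le4$. Then $P_l(z)$ and its derivative in $t$ are $O(\kk^{2l})$, while $\Phi-1$ and its derivative are $O(\lambda_0\kk^{1-\nu})$. Hence
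\[ |F-P_l(z)|+\Bigl|\frac d{dt}\bigl(F-P_l(z)\bigr)\Bigr|\le C_l\lambda_0|s|^{-3}, \]
where $C_l$ depends only on $l$. This applies when $|\varphi|\le\alpha_0$ and $z\in[-1,1]$, and also when $k>0$ and $z\in\mathcal E_s$. Set $a_l=0$, and $a_j=F_j/F_l$ for $j\ne l$. Using Lemma \ref{dom}, we can fix $\lambda_0$ so small that, for all $j$,
\begin{equation}\label{mix}
|F_l|\ge\frac1{4l+2}\quad\text{and}\quad|a_j|\le\frac\eta6\quad\text{for }|\varphi|\le\alpha_0,\qquad\qquad|a_j|\le\frac{\eta\mu_j}6\quad\text{on }\R_+.
\end{equation}
For arbitrary $t$ and $u$, inequality \eqref{denom} gives
\[ |F|\le C\kk^{n_0}D(t,u),\qquad D(t,u)=(1+|t|)^{-3}(1+|u|)^{-3},\qquad n_0=2l+2\nu(2l+6). \]
We take $n=n_0+b+3$. From here on, constants may depend on $l,\gamma,\lambda_0,\alpha$, but not on $g$, $\delta$ or $j$.

\emph{Step 2: a Cauchy integral.} On $0<\varphi<\alpha$ let
\[ h(k;t,u)=\frac{g(k)\,F(k;t,u)}{2i\rho\,F_l(k)}. \]
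Then $2i\rho h_l=g$, and $2i\rho h_j=a_jg$ for $j\ne l$. Since $|\rho|^{-1}\le C\kk$, we have $|h|\le C\delta\kk^{-b-2}\varphi^{-\gamma}D$.

Let $q(k)=k^b(k+i)^{-2b}$, so that $|q|\asymp\kk^{-b}$ for $-\pi/8\le\varphi\le\pi$. For $0<\beta<\alpha$ define
\[ I_\beta(k;t,u)=\frac{q(k)}{2\pi i}\int_0^{e^{i\beta}\infty}\frac{h(k';t,u)}{q(k')}\,\frac{dk'}{k'-k}, \]
and put
\[ H=I_\beta+\mathbf 1_{\{\varphi<\beta\}}\,h\quad(0<\varphi<\pi),\qquad\qquad E=I_\beta-\mathbf 1_{\{\varphi>\beta\}}\,h\quad(|\varphi|<\alpha). \]
By the residue theorem, $I_\beta-I_{\beta'}=\mathbf 1_{\{\beta<\varphi<\beta'\}}h$ for $\beta<\beta'$. So $H$ and $E$ do not depend on $\beta$, and they are holomorphic on the stated sectors. Moreover, $H$ continues across the negative real axis, and
\begin{equation}\label{split}
H=h+E\qquad(0<\varphi<\alpha).
\end{equation}
Given $k$, choose $\beta\in\{\alpha/3,2\alpha/3\}$ with $|\varphi-\beta|\ge\alpha/6$. Then $|k'-k|\ge|k'|\sin(\alpha/6)$ on the ray, and we obtain
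\begin{equation}\label{HE}
|H|\le C\delta\kk^{-b}\varphi^{-\gamma}D(t,u),\qquad|E|\le C\delta\kk^{-b}D(t,u).
\end{equation}
By the Cauchy estimate on disks of radius one, the partial derivatives in $t$ obey the same bounds when $\re t\le4$. The same holds for $u$.

\emph{Step 3: symmetrization.} Let $H^*(k;t,u)=\overline{H(-\bar k;\bar t,\bar u)}$ and $K=H+H^*$. On $\cD$ define
\[ W=K(k(s);t,u)+K(k(t);u,s)+K(k(u);s,t). \]
Since $k(\bar s)=-\overline{k(s)}$, this function satisfies \ref{A1}. The distance from $s$ to the cut is at most $\bigl|k^2-|k|^2\bigr|\le2|k|^2\min(\varphi,\pi-\varphi)$. Thus \eqref{HE} gives $|W|\le C\delta d^{-\gamma}$, and \ref{pa} holds for small $\delta$.

Write $W=H(k;t,u)+V$, where $V$ is the sum of the other five terms. The function $V$ is continuous above threshold. We claim that, for $k\in\Sigma\cup\R_+$ and $\re t,\re u<4$,
\begin{equation}\label{Vest}
|V|+|dV/dt|\le C\delta|s|^{-3}.
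\end{equation}
For the term $H^*(k;t,u)$ this follows from \eqref{HE}, because $\arg(-\bar k)\ge7\pi/8$ and $\kk^{-b}\le C|s|^{-3}$. In the term $K(k(t);u,s)$ we have $\pi/4<\arg k(t)<3\pi/4$ and $D(u,s)\le|s|^{-3}$. This bounds the term and its partial derivative in $u$. Its partial derivative in $t$ is bounded by the Cauchy estimate on the disk of radius $|k(t)|/2$ about $k(t)$. That costs a factor $C|k(t)|^{-2}$, which is absorbed by $\langle k(t)\rangle^{-b}$. The term $K(k(u);s,t)$ is handled in the same way, and \eqref{Vest} follows.

\emph{Step 4: the partial waves.} Define
\[ e=2i\rho E_l,\qquad r_l=2i\rho V_l,\qquad r_j=2i\rho(V_j+H_j)\quad(j\ne l). \]
Then \ref{pb} follows from \eqref{split}. For $j\ne l$ we also have
\begin{equation}\label{rj}
r_j=a_jg+2i\rho(V_j+E_j)\qquad(0<\varphi<\alpha).
\end{equation}
This formula and \eqref{split} prove \ref{pd}.

By \eqref{HE}, $|e|\le C\delta\kk^{-b}$. On $\Sigma$ we have $|r_j|\le\eta/2+C\delta$ for all $j$. For $\varphi\ge\alpha$ this follows from \eqref{HE} and \eqref{Vest}. For $\varphi<\alpha$ we use in addition \eqref{rj}, \eqref{mix} and $|g|\le3$. On $\R_+$, Lemma \ref{dom} applies to $V$ and to $E$, and gives $|r_j|\le(\eta/2+C\delta)\mu_j$ almost everywhere. So \ref{pc} holds for small $\delta$.

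All these functions depend continuously on $g$, by dominated convergence in the integrals $I_\beta$.
\end{proof}

\section{The General Case}\label{general}

\subsection{The coupled problem}\label{coupled}

We use the Schauder-Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point \cite[V.10.5]{ds}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\varepsilon/6$, and let $S_j$ denote the partial waves of $T^\varepsilon=(1-\varepsilon)T+\varepsilon T^0$. They satisfy \eqref{growth}. By Lemma \ref{margin},
\begin{equation}\label{room}
|S_j|\le1-2c\mu_j\quad\text{almost everywhere on }\R_+.
\end{equation}
Choose $\eta_l>0$ with $\sum_l\eta_l\le c$. For each $l\in\cL$ we fix the constants in the following order.
\begin{enumerate}
\item Proposition \ref{ext}, with $\eta=\eta_l$, gives $n$ and $\alpha_0$.
\item Proposition \ref{rh}, with $M=M_l+1$ and $N=N_l$, gives $\alpha=\alpha_l$ and $c_1$. Denote the corresponding sets by $\mathcal A_l$ and $\mathcal B_l$.
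\item Proposition \ref{ext} now gives $\delta$, and for this $\delta$ Proposition \ref{rh} gives a map $(\sigma,e)\mapsto g$.
\end{enumerate}

Let $\mathcal R_j$ be the set of holomorphic functions $r$ on $\Sigma$ with $|r|\le1$ on $\Sigma$ and $|r|\le c\mu_j$ almost everywhere on $\R_+$. The sets $\mathcal R_j$ and $\mathcal B_l$ are convex and contain $0$. They are compact by Montel's theorem, since the boundary condition is preserved under weak-$*$ limits. Hence
\[ \mathcal K=\prod_{j}\mathcal R_j\times\prod_{l\in\cL}\mathcal B_l \]
is a compact convex subset of a countable product of Fr\'echet spaces.

Let $((r_j),(e_l))\in\mathcal K$. By \eqref{room}, $S_l+r_l\in\mathcal A_l$ for every $l\in\cL$. Let $g_l$ be the correction which Proposition \ref{rh} assigns to $(S_l+r_l,e_l)$. Let $W^{(l)}$, $e^{(l)}$ and $r^{(l)}_j$ be the functions which Proposition \ref{ext} assigns to $g_l$. Define
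\[ r_j'=\sum_{l\in\cL}r_j^{(l)},\qquad e_l'=e^{(l)}. \]
By \ref{pc}, the series converge uniformly on $\mathcal K\times\Sigma$, and we obtain a continuous map of $\mathcal K$ into itself. Take a fixed point, and set
\[ \widetilde T=T^\varepsilon+\sum_{l\in\cL}W^{(l)}. \]
By \ref{pa}, the series converges locally uniformly on $\cD$ and its sum is bounded by $c\,d^{-\gamma}$. So $\widetilde T$ satisfies \ref{A1}, \ref{A2} and the estimate in the theorem.

By \ref{pb} and the fixed point equations, the partial waves of $\widetilde T$ are
\begin{equation}\label{final}
\widetilde S_j=\begin{cases}S_j+r_j+e_j+g_j&\text{on }0<\varphi<\alpha_j,\quad\text{if }j\in\cL,\\ S_j+r_j&\text{on }\Sigma,\quad\text{if }j\notin\cL.\end{cases}
\end{equation}
In the first case $\widetilde S_j$ is the function $U$ of Proposition \ref{rh}, so this partial wave is elastic. In the second case $|\widetilde S_j|\le1-c\mu_j$ almost everywhere on $\R_+$, by \eqref{room}. Thus \ref{A3} holds. Density follows by taking all spins and letting $\varepsilon\to0$.
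\end{proof}

\subsection{Low-energy coefficients}

\begin{proof}[Proof of Theorem \ref{bounds}]
Density follows from Theorem \ref{main}. Let $v_0$ be an interior point of $\Lambda(\mathcal C)$. It lies inside a simplex with vertices in $\Lambda(\mathcal C)$. Taking convex combinations of $m+1$ amplitudes, we find a closed ball $Q$ about $v_0$ and an affine family of amplitudes $T_v$, $v\in Q$, with $\Lambda(T_v)=v$.

The constants in \eqref{growth} can be chosen independently of $v\in Q$. Therefore the construction of \S\ref{coupled}, applied to $T_v$, gives a continuous map $Q\times\mathcal K\to\mathcal K$. Add to it the component
\[ v'=v_0-\Lambda\Bigl(\varepsilon(T^0-T_v)+\sum_lW^{(l)}\Bigr). \]
On each compact subset of $\cD$ the argument of $\Lambda$ is $O(\varepsilon)$, uniformly on $Q\times\mathcal K$. Hence $v'\in Q$ if $\varepsilon$ is small. At a fixed point of the resulting map of $Q\times\mathcal K$ we have $\widetilde T\in\mathcal C_{\rm el}$ and $\Lambda(\widetilde T)=v+(v_0-v')=v_0$.

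The last assertion holds because the amplitudes satisfying the additional equalities form a set between $\mathcal C_{\rm el}$ and $\mathcal C$.
\end{proof}

\subsection{Finitely many spins}

\begin{proof}[Proof of Theorem \ref{finite}]
Take the fixed point of \S\ref{coupled} with $\cL=\{0,2,\dots,L\}$. The amplitude $T^\varepsilon$ is continuous above threshold. So for $j\in\cL$ the functions $\widetilde S_j$, $S_j$ and $e_j$ are continuous up to $\R_+$. By \eqref{final} and \ref{pd}, so are the functions
\[ g_j+\sum_{l\in\cL}a^{(l)}_jg_l,\qquad j\in\cL. \]
The finite matrix $(a_j^{(l)})$ is holomorphic near $\R_+$, and $\sum_l|a_j^{(l)}|\le c<1$. Inverting this linear system, we see that each $g_l$ is continuous up to $\R_+$. By \ref{pd}, $\widetilde T$ is continuous above threshold.

On $\R_+$ we have $1-|\widetilde S_j|^2\le2(1-\re\widetilde S_j)$. Hence \eqref{final} gives
\begin{equation}\label{tail}
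\sum_j(2j+1)\bigl(1-|\widetilde S_j|^2\bigr)\le2\sum_{j>L}(2j+1)(1-\re S_j)+\frac2s\sum_{j>L}x^j.
\end{equation}
For $s>4$ the function $T^\varepsilon$ is holomorphic in $\mathcal E_s$, so its Legendre series converges at $z=1$. This gives the optical theorem
\[ \sum_j(2j+1)(1-\re S_j)=2\rho\im T^\varepsilon(s,0,4-s). \]
The terms are continuous, nonnegative and independent of $L$, and the sum is continuous. By Dini's theorem the series converges uniformly on compact subsets of $4<s<\infty$. Therefore the right side of \eqref{tail} tends to zero uniformly on such sets.
\end{proof}

\end{document}
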